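\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{{\rm Var}_{\mathbb{C}}}
\newcommand{\Vect}{{\rm Vect}_{\mathbb{C}}}
\newcommand{\KK}{K_0^{\rm fGr}(\Var)}
\newcommand{\KV}{K_0^{\rm fGr}(\Vect)}
\newcommand{\ophi}{{\overline{\varphi}}}
\def\LLL{{\mathbb L}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\calA{{\mathcal A}}
\def\calB{{\mathcal B}}
\def\calC{{\mathcal C}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Conj}{Conj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newenvironment{corollary}
{\smallskip\noindent{\bf Corollary\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
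\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{Powers and Euler characteristics of varieties with finite group actions
\footnote{Math. Subject Class.: 18F30, 14L30, 55M35. Keywords: finite group actions,
Grothendieck rings, configuration spaces, power structure, orbifold Euler characteristic.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Gusein-Zade, Luengo and Melle-Hern\'andez asserts that the configuration space
power structure over the Grothendieck ring of varieties with finite group actions is given by a
geometric formula and is therefore effective. We show that both assertions are false as stated.
We give a short proof that the formula holds for all series exactly when the action on the
exponent is free. We also give a short proof, in full generality, of their theorems that the
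higher order Euler characteristics and their generalized versions are ring homomorphisms, and we
correct their Macdonald type formula for wreath products.
\end{abstract}

\section{Introduction}\label{sec:Intro}
The Euler characteristics of the spaces of $n$-point subsets of a variety $M$ are the
coefficients of the series $(1+t)^{\chi(M)}$. The power structure of \cite{MRL} lifts this
equation to the Grothendieck ring $K_0(\Var)$ of complex quasi-projective varieties. There the
coefficients of $(1+[A_1]t+[A_2]t^2+\ldots)^{[M]}$ are the classes of spaces of finite subsets of
$M$ with labels in the varieties $A_i$. In particular they are classes of varieties and not just
differences of such classes: the power structure is \emph{effective}.

In \cite{GLM}, S.M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez introduced the Grothendieck
ring $\KK$ of varieties with finite group actions (see also \cite{BGLL}) and its version $\KV$
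with equivariant vector bundles. Their Theorem~2 states that the power structure over $\KK$
defined by configuration spaces is effective. It is deduced from a geometric formula, for which
three laws of exponents are checked by three separate stratifications. Their Theorems~1 and~3
make the higher order Euler characteristics into homomorphisms on these rings, and their
Theorem~4 is a Macdonald type formula. (The numbers refer to the arXiv text.)

Here our main subject is the effectiveness theorem. \emph{It cannot be proved at full strength,
because it is false.} If $T$ is the class of a point with the action of the group of order two,
then
$$
(1+2t)^T=1+2Tt+(T^2-T)t^2+\ldots,
$$
and $T^2-T$ is not effective. We know of no earlier mention of this example. (A related
non-effectiveness statement, for the Kapranov zeta function on the Grothendieck ring of stacks,
is in \cite{Stacks}.) We prove that the geometric formula holds for all series if and only if the
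action on the exponent is free, so that effectiveness does hold for such exponents.

The proof uses graded spaces and labelled configurations, which come from \cite{MRL, Michigan}
(see also \cite{BM}), as does the idea of factoring a series into elementary ones. Two things
make it short. First, the identities we need in $\KK$ can be checked on orbits and on orders of
isotropy groups, which replaces the stratifications. Second, a cancellation argument reduces the
formula to the elementary series. Thus the laws $A^{m+n}=A^mA^n$ and $A^{mn}=(A^n)^m$ need not be
verified geometrically for a general series $A$, nor need one check that the formula is
independent of the varieties representing the coefficients.

In Section~\ref{sec:Euler} we prove Theorems~1 and~3 of \cite{GLM} together and at full strength,
without the comparison of conjugacy classes in a group and in a subgroup made in
\cite[Lemma~1]{GLM}. The tool is a known one, the space of points with commuting elements of
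their isotropy groups (\cite{AS, HH, Tamanoi1}). For order one and without weights, the resulting
ring homomorphism appears in \cite{BGLL}; it is iterated in \cite{GLM2}. The same space, treated
by the covering method of \cite{Tamanoi2}, gives a corrected form of Theorem~4 of \cite{GLM},
which fails as stated for order two.

\section{Power structures defined by $\lambda$-structures}\label{sec:Power}
Let $R$ be a commutative ring with unity. A \emph{power structure} over $R$ (\cite{MRL}) assigns
to $A=A(t)=1+a_1t+\ldots\in 1+tR[[t]]$ and $m\in R$ a series $A^m=1+ma_1t+\ldots$ so that
$$
A^0=1,\quad A^1=A,\quad (AB)^m=A^mB^m,\quad A^{m+n}=A^mA^n,\quad A^{mn}=(A^n)^m,
$$
and so that taking powers commutes with the substitutions $t\mapsto t^k$.

A \emph{$\lambda$-structure} on $R$ is a group homomorphism $b\mapsto\lambda_b(t)=1+bt+\ldots$
from $(R,+)$ to $1+tR[[t]]$. Solving for $b_1,b_2,\ldots$ in turn, one writes any
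$A\in 1+tR[[t]]$ uniquely as $\prod_{i\ge1}\lambda_{b_i}(t^i)$. The power structure
\emph{defined by} $\lambda$ is $A^m:=\prod_{i\ge1}\lambda_{mb_i}(t^i)$. We use only the following
immediate consequences of this definition:
\begin{equation}\label{eq:rules}
(AB)^m=A^mB^m,\qquad \left(\lambda_b(t^i)\right)^m=\lambda_{mb}(t^i),
\end{equation}
and $A^m$ modulo $t^{n+1}$ depends only on $m$ and on $A$ modulo $t^{n+1}$.

\section{The Grothendieck ring $\KK$}\label{sec:Ring}
Varieties are complex, reduced and quasi-projective, and the groups acting on them are finite.
The isotropy group of a point $x$ is denoted by $\St(x)$. For a $G$-variety $Z$ and $G\subset H$,
the induced $H$-variety $\ind_G^HZ$ is the quotient of $H\times Z$ by $(hg,x)\sim(h,gx)$. It
contains $Z$ as the set of points $(1,x)$. These points keep their isotropy groups, and
$(\ind_G^HZ)/H=Z/G$.

\begin{definition}\label{def:ring} {\rm (\cite{GLM}, in the form of \cite[Definition~1]{GLM2})}
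The ring $\KK$ is additively generated by the classes $[(Z,G)]$ of $G$-varieties, for all finite
groups $G$, subject to the relations:
\begin{enumerate}
\item[(1)] isomorphic pairs $(Z,G)$ have the same class;
\item[(2)] $[(Z,G)]=[(Y,G)]+[(Z\setminus Y,G)]$ for $Y\subset Z$ closed and invariant;
\item[(3)] $[(\ind_G^HZ,H)]=[(Z,G)]$ for $G\subset H$.
\end{enumerate}
The product of $[(Z,G)]$ and $[(Z',G')]$ is $[(Z\times Z',G\times G')]$.
\end{definition}

An element is \emph{effective} if it is a sum of generators. Inducing to a common group, one can
write it as a single class $[(Z,G)]$. A power structure is \emph{effective} if $A^m$ has effective
coefficients whenever $m$ and the coefficients of $A$ are effective.

Let $Z^{(s)}\subset Z$ be the locally closed set of points $x$ with $|\St(x)|=s$. The rules
$$
p\,[(Z,G)]=[Z/G],\qquad p_s[(Z,G)]=[Z^{(s)}/G]
$$
respect the three relations and so define additive maps $\KK\to K_0(\Var)$; the map $p$ is also
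multiplicative. A non-empty variety has a non-zero class in $K_0(\Var)$, since the top coefficient
of its Hodge--Deligne polynomial is the number of its components of maximal dimension. Hence an
effective element killed by $p$ is zero, and
\begin{equation}\label{eq:test}
\text{if $p_s(a)=-[X]$ with $X\ne\emptyset$, then $a$ is not effective.}
\end{equation}

The following elementary criterion will give the identities that we need.

\begin{lemma}\label{lem:orbits}
Let $f_j:(Y_j,H_j)\to(Z,G)$ be finitely many morphisms, equivariant relative to injective
homomorphisms $H_j\to G$. Suppose that they preserve the orders of isotropy groups and induce a
bijection $\bigsqcup_jY_j/H_j\to Z/G$. Then $\sum_j[(Y_j,H_j)]=[(Z,G)]$.
\end{lemma}

\begin{proof}
The sum is the class of $Y=\bigsqcup_j\ind_{H_j}^GY_j$. The $G$-morphism $Y\to Z$,
$(g,y)\mapsto gf_j(y)$, is bijective on the sets of orbits and maps each orbit onto an orbit of
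the same size. So it is bijective. In characteristic zero a bijective morphism onto a non-empty
variety is an isomorphism over some non-empty open set $U$. Ours is then an isomorphism over the
invariant open set $GU$. Remove $GU$ and its preimage by relation~(2) and use Noetherian induction.
\end{proof}

\section{The configuration space $\lambda$-structure on $\KK$}\label{sec:Lambda}
For a $G$-variety $Z$, let $F_nZ\subset Z^n$ consist of the tuples of points from pairwise
different orbits. The wreath product $G\wr S_n=G^n\rtimes S_n$ acts on it. Following \cite{GLM}, put
$$
\lambda_{(Z,G)}(t)=1+\sum_{n\ge1}[(F_nZ,G\wr S_n)]\,t^n .
$$

\begin{proposition}\label{prop:lambda}
These series define a $\lambda$-structure on $\KK$.
\end{proposition}

\begin{proof}
The orbits in $F_nZ$ are the $n$-point subsets of $Z/G$, and the isotropy group of
$(z_1,\ldots,z_n)$ is $\prod_j\St(z_j)$. So Lemma~\ref{lem:orbits} applies to the family of
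inclusions $F_jY\times F_{n-j}(Z\setminus Y)\subset F_nZ$, $0\le j\le n$, and also to the inclusion
$F_nZ\subset F_n(\ind_G^HZ)$. This gives
$\lambda_{(Z,G)}=\lambda_{(Y,G)}\lambda_{(Z\setminus Y,G)}$ and
$\lambda_{(\ind_G^HZ,H)}=\lambda_{(Z,G)}$.
\end{proof}

Powers over $\KK$ are taken with respect to this $\lambda$-structure unless stated otherwise.

\section{The power structure over $\KK$}\label{sec:Main}
Let $m=[(M,G)]$. One has $\lambda_1(t)=1+t$ and $1+2t\equiv(1+t)^2(1+t^2)^{-1}$ modulo $t^3$.
By~(\ref{eq:rules}), $(1+2t)^m\equiv\lambda_m(t)^2\lambda_m(t^2)^{-1}$ modulo $t^3$. The coefficient
of $t^2$ in $(1+2t)^m$ is therefore
\begin{equation}\label{eq:coef}
2\,[(F_2M,G\wr S_2)]+[(M^2,G\times G)]-[(M,G)].
\end{equation}

\begin{theorem}\label{theo:false}
If $M$ is non-empty and has no free orbit, then the element~(\ref{eq:coef}) is not effective.
In particular the power structure defined by $\lambda_\bullet(t)$ is not effective.
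\end{theorem}

\begin{proof}
Let $s>1$ be the least order of an isotropy group in $M$. In the first two terms
of~(\ref{eq:coef}) all isotropy groups have order at least $s^2$. So $p_s$ sends~(\ref{eq:coef})
to $-[M^{(s)}/G]$, and~(\ref{eq:test}) applies.
\end{proof}

We turn to the positive result. A \emph{graded variety} $\calA$ is a collection of pairs
$(A_\alpha,H_\alpha)$, its \emph{components}, with integer degrees $d_\alpha\ge0$. We require that
there are finitely many components of each degree, and that the only one of degree $0$ is a point
$*$ with the trivial group. Put
$$
[\calA]=\sum_\alpha[(A_\alpha,H_\alpha)]\,t^{d_\alpha},\qquad
|\calA|=\bigsqcup_\alpha A_\alpha/H_\alpha .
$$
The components of $\calA\times\calB$ are the products of those of $\calA$ and $\calB$, with degrees
added, so that $[\calA\times\calB]=[\calA][\calB]$. For an $H$-variety $Z$ and $i\ge1$, let
$\calC_i(Z)$ have the components $(F_rZ,H\wr S_r)$ of degree $ir$, $r\ge0$. Then
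$[\calC_i(Z)]=\lambda_{(Z,H)}(t^i)$.

\begin{definition}\label{def:power}
For a $G$-variety $M$, the graded variety $\calA^M$ has one component
$$
\Bigl(F_{\sum k_\alpha}M\times\prod_\alpha A_\alpha^{k_\alpha},\
\prod_\alpha(G\times H_\alpha)\wr S_{k_\alpha}\Bigr)
\quad\text{of degree}\quad\sum_\alpha k_\alpha d_\alpha
$$
for each family of integers $k_\alpha\ge0$, almost all zero, indexed by the components of $\calA$
of positive degree.
\end{definition}

A point of $\calA^M$ is a list of \emph{entries} $(x_j,a_j)$ with $a_j\ne*$ and with the points
$x_j\in M$ in different orbits. The entries are sorted into blocks according to the component
containing $a_j$. The group acts on each entry and permutes the entries inside each block.
Two facts follow at once.
\begin{enumerate}
\item[(O)] The orbits in $\calA^M$ are the functions $M/G\to|\calA|$ equal to $*$ outside a
finite set.
\item[(I)] The isotropy group of a list is $\prod_j\left(\St(x_j)\times\St(a_j)\right)$. (An element
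fixing the list cannot permute its entries, as the $x_j$ lie in different orbits.)
\end{enumerate}

\begin{lemma}\label{lem:two}
Let $G$ act freely on $M$. For graded varieties $\calA$, $\calB$ and an $H$-variety $Z$ one has
$$
{\rm(a)}\ \ [(\calA\times\calB)^M]=[\calA^M\times\calB^M],\qquad
{\rm(b)}\ \ [\calC_i(Z)^M]=[\calC_i(M\times Z)],
$$
where $M\times Z$ carries the action of $G\times H$.
\end{lemma}

\begin{proof}
We map the left hand sides to the right hand sides by splitting entries. In~(a), an entry
$(x,(a,b))$ gives the entry $(x,a)$ of the first list if $a\ne*$, and the entry $(x,b)$ of the
second list if $b\ne*$. In~(b), an entry $(x,(z_1,\ldots,z_r))$ gives the entries
$(x,z_1),\ldots,(x,z_r)$. On each component of the source we fix the positions at which the new
entries are written. This gives a morphism to one component of the target, of the same degree.

A group element of the source permutes the new entries, and it acts on each of their coordinates
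by the element which acted on that coordinate before the splitting. This defines a homomorphism
to the group of the target, relative to which the morphism is equivariant. The homomorphism is
injective, because every old entry gives at least one new entry and no coordinate other than $*$
is discarded.

By~(O), the maps are bijective on orbits. Indeed, in~(a) a function with values in
$|\calA|\times|\calB|$ is a pair of functions. In~(b) a function from $M/G$ to finite subsets of
$Z/H$, with almost all values empty, is a finite subset of $M/G\times Z/H$.

Finally, all the groups $\St(x)$, $x\in M$, are trivial. By~(I), the isotropy group on either side
is the product of the isotropy groups of the labels $a$ and $b$, respectively $z_l$, and each label
occurs once on each side. Lemma~\ref{lem:orbits}, applied to each component of the target, gives
both equations.
\end{proof}

Equation~(\ref{eq:formula}) below is the geometric formula from the proof of
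\cite[Theorem~2]{GLM}.

\begin{theorem}\label{theo:main}
Let $M$ be a $G$-variety and $m=[(M,G)]$. The equation
\begin{multline}\label{eq:formula}
\Bigl(1+\sum_{i\ge1}[(A_i,H_i)]\,t^i\Bigr)^{m}\\
=1+\sum_{k\ge1}\ \sum_{\{k_i\}:\sum ik_i=k}
\Bigl[\Bigl(F_{\sum k_i}M\times\prod_iA_i^{k_i},\ \prod_i(G\times H_i)\wr S_{k_i}\Bigr)\Bigr]\,t^k
\end{multline}
holds for all sequences of pairs $(A_i,H_i)$ if and only if $G$ acts freely on $M$.
\end{theorem}

\begin{proof}
Let the action be free. We have to show that $[\calA^M]=[\calA]^m$ for every graded variety
$\calA$. Call a finite product of graded varieties of the form $\calC_i(Z)$ \emph{elementary}.
For elementary ones the equation holds by Lemma~\ref{lem:two} and~(\ref{eq:rules}).

We claim that for every $n$ there are elementary $\calP$ and $\calQ$ such that $\calA\times\calP$
and $\calQ$ have the same components, up to isomorphism, in each degree $\le n$. For $n=0$ take
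empty products. Suppose that the components agree in degrees $<n$. Multiplying a graded variety by
$\calC_n(Z)$ changes nothing in these degrees and adds the single component $Z$ in degree $n$. Let
$U_1,\ldots,U_a$ and $V_1,\ldots,V_b$ be the components of degree $n$ of $\calA\times\calP$ and of
$\calQ$ respectively. Multiply $\calP$ by $\prod_j\calC_n(V_j)$ and $\calQ$ by
$\prod_j\calC_n(U_j)$. Both sides now have the components $U_1,\ldots,U_a,V_1,\ldots,V_b$ in
degree $n$, which proves the claim.

The components of $\calB^M$ of degree $\le n$ involve only those of $\calB$ of degree $\le n$.
Hence, by Lemma~\ref{lem:two}(a), modulo $t^{n+1}$ one has
$$
[\calA^M]\,[\calP]^m=[(\calA\times\calP)^M]\equiv[\calQ^M]=[\calQ]^m\equiv[\calA]^m\,[\calP]^m .
$$
The series $[\calP]^m$ is invertible and $n$ is arbitrary, so $[\calA^M]=[\calA]^m$.

Now let the action be non-free, and let $s$ be the least order of a non-trivial isotropy group in
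$M$. Take for $A_1$ two points with the trivial group, and $A_i=\emptyset$ for $i>1$. The
coefficient of $t^2$ on the right of~(\ref{eq:formula}) is
$2\,[(F_2M,G\wr S_2)]+[(F_2M,G\times G)]$, the two terms coming from equal and from different
labels. Subtracting it from~(\ref{eq:coef}) leaves
$$
[(M^2\setminus F_2M,G\times G)]-[(M,G)].
$$
The two coordinates of a point of $M^2\setminus F_2M$ lie in one orbit, so its isotropy group has
order $1$ or at least $s^2$. Thus $p_s$ sends the difference to $-[M^{(s)}/G]\ne0$.
\end{proof}

\begin{corollary}
If $G$ acts freely on $M$ and the coefficients of $A(t)$ are effective (with arbitrary actions),
then the coefficients of $A(t)^{[(M,G)]}$ are effective.
\end{corollary}

\begin{remarks}
{\bf 1.} The step that fails in \cite{GLM} is the verification of $(AB)^m=A^mB^m$ for the geometric
formula, that is, Lemma~\ref{lem:two}(a) without freeness. A point $x\in M$ with labels from both
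$\calA$ and $\calB$ contributes $\St(x)$ to the isotropy group on the left and
$\St(x)\times\St(x)$ on the right.

\noindent{\bf 2.} Since $F_nZ/(G\wr S_n)=F_n(Z/G)/S_n$, the map $p$ respects the configuration space
$\lambda$-structures. Applying it to~(\ref{eq:formula}) with trivial groups $G$ and $H_i$, one
recovers the formula of \cite{MRL} over $K_0(\Var)$, which was not used above.

\noindent{\bf 3.} If $M$ has both free and non-free orbits, the formula fails, but we do not
determine for which such $M$ all the powers still have effective coefficients.
\end{remarks}

Effectiveness cannot be restored by passing to another power structure compatible with quotients.

\begin{proposition}\label{prop:none}
No effective power structure over $\KK$ satisfies $p(A^m)=p(A)^{p(m)}$ for all $A$ and $m$,
whatever power structure is taken over $K_0(\Var)$.
\end{proposition}

\begin{proof}
Suppose that one does, and let $T$ be the class of a point with the group of order two. As
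$p(T)=1$, one has $p(A^T)=p(A)$. An effective element killed by $p$ is zero, so $(1+t)^T=1+Tt$ and
$(1+t+t^2)^T=1+Tt+ct^2$ for some $c$. Raising the identity
$(1+t)(1+t^2+t^4)=(1+t+t^2)(1+t^3)$ to the power $T$ gives
$$
(1+Tt)(1+Tt^2+ct^4)=(1+Tt+ct^2)(1+Tt^3).
$$
The coefficients of $t^3$ yield $T^2=T$, whereas $p_2(T^2)=0$ and $p_2(T)=1$.
\end{proof}

\section{Euler characteristics of varieties with equivariant vector bundles}\label{sec:Euler}
The ring $\KV$ is obtained by writing Definition~\ref{def:ring} for triples $(Z,E,G)$, where $E$ is
an equivariant vector bundle over $Z$. In the relations the bundle is restricted or induced, and a
product $Z\times Z'$ carries the bundle $E\times E'$. If $g\in\St(x)$ has the eigenvalues
$\exp(2\pi\sqrt{-1}\,\theta_j)$, $0\le\theta_j<1$, on the fibre $E_x$, one puts
$\age_x(g)=\sum_j\theta_j$. This is a locally constant function on the fixed point set $Z^g$. Let
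$Z^g_q$ be the set where it equals $q$.

Let $K_0(\Var)[\LLL^s]$ be the ring $K_0(\Var)$ with all rational powers of the class $\LLL$ of the
affine line adjoined. Fix rational weights $\ophi=(\varphi_1,\varphi_2,\ldots)$. The
\emph{generalized Euler characteristics} of \cite{GLM} are given by $[Z,E,G]^0_\ophi=[Z/G]$ and
$$
[Z,E,G]^k_\ophi=\sum_{[g]\in\Conj G}\ \sum_{q\in\Q}
[Z^g_q,E|_{Z^g_q},C_G(g)]^{k-1}_\ophi\cdot\LLL^{\varphi_kq}\in K_0(\Var)[\LLL^s],
$$
where $[g]$ runs over the conjugacy classes and $C_G(g)$ is the centralizer. The \emph{Euler
characteristics of higher orders} are given by $\chi^{(0)}(Z,G)=\chi(Z/G)$ and
$\chi^{(k)}(Z,G)=\sum_{[g]}\chi^{(k-1)}(Z^g,C_G(g))$. The orbifold Euler characteristic is
$\chi^{(1)}$.

For a lattice $\Lambda$, consider the closed subvariety
$$
I_\Lambda(Z,G)=\{(x,\rho):\ \rho(\Lambda)\subset\St(x)\}\subset Z\times\Hom(\Lambda,G)
$$
with the action $g(x,\rho)=(gx,g\rho g^{-1})$. For $\Lambda=\Z^k$ with the basis $e_1,\ldots,e_k$
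we write $I_k(Z,G)$, and we define on it the invariant locally constant function
$$
w(x,\rho)=\sum_{i=1}^k\varphi_i\age_x(\rho(e_i)).
$$
For a variety $Y$ with a locally constant function $w:Y\to\Q$, put
$[Y]_w=\sum_q[w^{-1}(q)]\,\LLL^q$.

\begin{theorem}\label{theo:Euler} {\rm (\cite[Theorem~1 with its Corollary, and Theorem~3]{GLM})}
For all $k\ge0$ and all $\ophi$, the characteristics $\chi^{(k)}$ and $[\,\cdot\,]^k_\ophi$ are
unchanged by induction and define ring homomorphisms $\KK\to\Z$ and $\KV\to K_0(\Var)[\LLL^s]$
respectively.
\end{theorem}

\begin{proof}
The fibre over $g$ of the equivariant map $I_k(Z,G)\to G$, $(x,\rho)\mapsto\rho(e_k)$, is
$I_{k-1}(Z^g,C_G(g))$. So $I_k(Z,G)/G=\bigsqcup_{[g]}I_{k-1}(Z^g,C_G(g))/C_G(g)$, and the last
summand of $w$ is $\varphi_k\age_x(g)$. These are the defining recursions, whence
\begin{equation}\label{eq:inertia}
\chi^{(k)}(Z,G)=\chi(I_k(Z,G)/G),\qquad [Z,E,G]^k_\ophi=[I_k(Z,G)/G]_w .
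\end{equation}
A point of $Z\subset\ind_G^HZ$ keeps its isotropy group and the action of this group on the fibre.
Hence $I_k(\ind_G^HZ,H)=\ind_G^HI_k(Z,G)$, which has the same quotient as $I_k(Z,G)$, with the same
function $w$. This proves the invariance under induction. An invariant partition of $Z$ gives a
partition of $I_k(Z,G)/G$, which proves additivity. Finally,
$I_k(Z\times Z',G\times G')=I_k(Z,G)\times I_k(Z',G')$ and the functions $w$ add, which proves
multiplicativity. A point with the trivial group is sent to $1$.
\end{proof}

\section{A Macdonald type formula for wreath products}\label{sec:Macdonald}
The ring $K_0(\Var)[\LLL^s]$ has a power structure (\cite{Steklov}) in which, for a variety $Y$
with symmetric powers $S^jY$,
\begin{equation}\label{eq:zeta}
(1-t)^{-[Y]\LLL^q}=\sum_{j\ge0}[S^jY]\,\LLL^{jq}\,t^j .
\end{equation}
For $k=2$ and $E$ of rank $d$, Theorem~4 of \cite{GLM} asserts that the generating series of the
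elements $[Z^n,E^n,G\wr S_n]^2_\ophi$ equals
$$
\Bigl(\prod_{r_1,r_2\ge1}
\bigl(1-\LLL^{(\varphi_1(r_1-1)+\varphi_2r_1(r_2-1))d/2}\,t^{r_1r_2}\bigr)^{r_2}
\Bigr)^{-[Z,E,G]^2_\ophi}.
$$
Let $Z$ be a point, $G$ trivial, $E=\C^2$ and $\varphi_1=\varphi_2=1$. The coefficient of $t^2$ in
this product is $1+3\LLL$. However, the transposition has age $1$ on $\C^2\oplus\C^2$, so the four
homomorphisms $\Z^2\to S_2$ give $[Z^2,E^2,S_2]^2_\ophi=1+2\LLL+\LLL^2$. The Hodge--Deligne
polynomial distinguishes these two elements.

The correct formula has one factor for each sublattice $\Lambda\subset\Z^k$ of finite index
$n_\Lambda$. Let $\ell_i$ be the order of $e_i$ in $\Z^k/\Lambda$, and define on $I_\Lambda(Z,G)$
the function
$$
w_\Lambda(x,\sigma)=\sum_{i=1}^k\varphi_i\,\frac{n_\Lambda}{\ell_i}
\Bigl(\age_x(\sigma(\ell_ie_i))+\frac{\ell_i-1}{2}\dim E_x\Bigr).
$$

\begin{theorem}\label{theo:Macdonald}
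For every triple $(Z,E,G)$ and all $k$ and $\ophi$,
$$
1+\sum_{n\ge1}[Z^n,E^n,G\wr S_n]^k_\ophi\;t^n=
\prod_{\Lambda}\left(1-t^{n_\Lambda}\right)^{-[I_\Lambda(Z,G)/G]_{w_\Lambda}} .
$$
\end{theorem}

\begin{proof}
The group $G\wr S_n$ is the automorphism group of the free $G$-set with $n$ orbits, and $Z^n$ is
the set of $G$-maps from this set to $Z$. So the points of
$J_n=I_k(Z^n,G\wr S_n)/(G\wr S_n)$ are the isomorphism classes of pairs $(P,f)$, where $P$ is a
$(G\times\Z^k)$-set on which $G$ acts freely with $n$ orbits, and $f:P\to Z$ is $G$-equivariant and
$\Z^k$-invariant. Every pair splits uniquely into transitive ones, and $w$ is additive under this
splitting.

Let $(P,f)$ be transitive. All points of $P/G$ have the same isotropy group $\Lambda\subset\Z^k$.
A point $u\in P$ gives $(x,\sigma)\in I_\Lambda(Z,G)$ by $x=f(u)$ and $v\cdot u=\sigma(v)^{-1}u$ for
$v\in\Lambda$. Conversely, any $(x,\sigma)$ arises from a unique pointed pair, namely
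$P=(G\times\Z^k)/\{(\sigma(v),v):v\in\Lambda\}$ with $f(g,v)=gx$. Moving $u$ by $\Z^k$ does not
change $(x,\sigma)$, and moving it by $g\in G$ gives $g(x,\sigma)$. Thus the transitive pairs are
classified by $\bigsqcup_\Lambda I_\Lambda(Z,G)/G$.

For a transitive pair, the fibre of $E^n$ is the sum of $n_\Lambda$ copies of $E_x$. The element
$e_i$ permutes them in $n_\Lambda/\ell_i$ cycles of length $\ell_i$, and $\ell_ie_i$ acts on each
copy as $\sigma(\ell_ie_i)$. On each cycle, an eigenvalue $\exp(2\pi\sqrt{-1}\,\theta)$ of
$\sigma(\ell_ie_i)$, $0\le\theta<1$, gives all its $\ell_i$th roots as eigenvalues of $e_i$. They
contribute $\sum_{j=0}^{\ell_i-1}(\theta+j)/\ell_i=\theta+(\ell_i-1)/2$ to the age. So the value of
$w$ on the pair is $w_\Lambda(x,\sigma)$.

Let $Y_{\Lambda,q}\subset I_\Lambda(Z,G)/G$ be the set where $w_\Lambda=q$. We have obtained a
bijection
$$
\bigsqcup_{\{j_{\Lambda,q}\}:\ \sum j_{\Lambda,q}n_\Lambda=n}\ \
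\prod_{\Lambda,q}S^{j_{\Lambda,q}}Y_{\Lambda,q}\longrightarrow J_n,
$$
under which $w$ becomes $\sum j_{\Lambda,q}\,q$. It is a morphism. Indeed, once coset
representatives for each $\Z^k/\Lambda$ are chosen, it is induced on the quotients by products of
the morphisms $(x,\sigma)\mapsto((x,\ldots,x),\rho_\sigma)$, where
$\rho_\sigma:\Z^k\to G\wr S_{n_\Lambda}$ depends only on $\sigma$. A bijective morphism preserves
classes in $K_0(\Var)$ (apply $p$ to Lemma~\ref{lem:orbits} for trivial groups). Using this on each
level set of $w$, we get the statement from~(\ref{eq:inertia}) and~(\ref{eq:zeta}).
\end{proof}

\begin{remark}
In two cases this is the formula of \cite[Theorem~4]{GLM}. For $k=1$ one has $\Lambda=r\Z\cong\Z$
and $w_\Lambda=w+\varphi_1(r-1)\dim E_x/2$. For $\ophi=0$ all the exponents are equal, and
$r_2r_3^2\cdots r_k^{k-1}$ is the number of sublattices whose Hermite normal form has the diagonal
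$(r_1,\ldots,r_k)$. Applying $\chi$ in the second case gives \cite[Theorem~A]{Tamanoi1}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} M.~Atiyah, G.~Segal. On equivariant Euler characteristics.
J. Geom. Phys. 6 (1989), 671--677.

\bibitem{BGLL} D.~Bergh, S.~Gorchinskiy, M.~Larsen, V.~Lunts. Categorical measures for finite
group actions. arXiv:1709.00620.

\bibitem{BM} J.~Bryan, A.~Morrison. Motivic classes of commuting varieties via power structures.
arXiv:1206.5864.

\bibitem{MRL} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. A power structure over the
Grothendieck ring of varieties. Math. Res. Lett. 11 (2004), 49--57.

\bibitem{Michigan} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. Power structure over the
Grothendieck ring of varieties and generating series of Hilbert schemes of points.
Michigan Math. J. 54 (2006); arXiv:math/0407204.

\bibitem{Steklov} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. On the power structure over
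the Grothendieck ring of varieties and its applications. Proc. Steklov Inst. Math. 258 (2007);
arXiv:math/0605467.

\bibitem{Stacks} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. On the pre-$\lambda$-ring
structure on the Grothendieck ring of stacks and the power structures over it. arXiv:1008.5063.

\bibitem{GLM} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. Grothendieck ring of varieties
with finite groups actions. arXiv:1706.00918. Journal version: Grothendieck ring of varieties with
actions of finite groups, Proc. Edinb. Math. Soc. 62 (2019).

\bibitem{GLM2} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. Generalized orbifold Euler
characteristics on the Grothendieck ring of varieties with actions of finite groups.
arXiv:1906.01920.

\bibitem{HH} F.~Hirzebruch, T.~H\"ofer. On the Euler number of an orbifold.
Math. Ann. 286 (1990), 255--260.

\bibitem{Tamanoi1} H.~Tamanoi. Generalized orbifold Euler characteristic of symmetric products and
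equivariant Morava K-theory. Algebr. Geom. Topol. 1 (2001); arXiv:math/0103177.

\bibitem{Tamanoi2} H.~Tamanoi. Generalized orbifold Euler characteristics of symmetric orbifolds
and covering spaces. Algebr. Geom. Topol. 3 (2003); arXiv:math/0309133.

\end{thebibliography}

\end{document}
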